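\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\MSbar}{\overline{\rm MS}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\sX}{\mathsf X}
\newcommand{\sN}{\mathsf N}
\allowdisplaybreaks

\begin{document}
\title{Riemann $\zeta$-function contributions to the Bjorken polarized sum rule
in $SU(N_c)$ QCD at $O(\alpha_s^5)$ and beyond:\\ two renormalon chains to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-renormalon-chain kernel of the Bjorken polarized sum rule is evaluated in closed form.
It determines the complete $C_F^2(T_Fn_f)^{n-2}\alpha_s^n$ term of the coefficient function,
rational part included, for every $n$. The known results for $n=2,3,4$ are reproduced, and the new
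ones for $n=5,6$ are given explicitly. It is proved that in the C-scheme these terms are
single-valued multiple zeta values in all orders. For this colour structure the transition to the
C-scheme therefore restores every even $\zeta$-value of the $\MSbar$ series, without any no-$\pi$
hypothesis. If that hypothesis is adopted for the other colour structures, all $\pi$-dependent
$O(\alpha_s^6)$ terms of the Adler and Bjorken functions follow. Unlike the fifth-order ones, they
do not cancel in the generalized Crewther identity.
\end{abstract}

\section{Introduction}
The Adler D-function and the Bjorken polarized sum rule are known in the $\MSbar$ scheme through
$O(\alpha_s^4)$ for a general gauge group \cite{GKL,LV,BCK}. To this order they contain no even
values $\zeta_{2k}$ of the Riemann $\zeta$-function. Jamin and Miravitllas \cite{JM} conjectured
that such values are absent from Euclidean physical quantities expressed through the C-scheme
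coupling of \cite{BJM}. In this way they predicted the $\zeta_4$-term of the fifth-order Adler
coefficient $d_5$ for $SU(3)$; see also \cite{DV}. Goriachuk and Kataev \cite{GK} obtained the
$\zeta_4$-terms of $d_5$ and of the Bjorken coefficient $c_5$ for $SU(N_c)$, and showed that they
cancel in the generalized Crewther identity \cite{BK}. Some terms of a $\{\beta\}$-expansion of
$d_5$ and $c_5$ were later fixed within the representation of \cite{GKM}.

The conjecture is supported by the no-$\pi$ theorem of Baikov and Chetyrkin \cite{BC1,BC2}. That
theorem assumes that the even $\zeta$-values in massless propagator integrals can be absorbed
into $\epsilon$-dependent ``hatted'' constants. The assumption meets an obstruction at weight 12
\cite{BC2}: according to \cite{VKKL}, $\zeta_{12}$ and $\zeta_{14}$ are not absorbed in the
four-loop master integrals. The theorem thus gives no statement at all weights, and it does not
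determine the $\pi$-free terms.

Complete all-order results exist for the highest power of the number of flavours $n_f$, which comes
from one renormalon chain \cite{BK,Ben,Bro}. For two chains in the vacuum polarization, the
ultraviolet asymptotics \cite{VZ} and subsets of the diagrams \cite{DDRS,LMV} have been studied.
To our knowledge, no subleading colour structure of $c_5$ has been computed.

Below one of the two next-to-leading structures, $C_F^2(T_Fn_f)^{n-2}$, is computed for all Bjorken
coefficients $c_n$, and the conjecture of \cite{JM} is proved for it in all orders and at all
weights. In QED this is the whole next-to-leading large-$n_f$ correction. The other structure,
$C_FC_A(T_Fn_f)^{n-2}$, and the two-chain part of the Adler function are not computed here.
The sixth-order formulas for all colour structures at the end of Section 5 remain conditional.

\section{Bjorken sum rule and Adler D-function at large $n_f$}
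Let $a_s=\alpha_s(Q^2)/\pi$ be the $\MSbar$ coupling, with
$\beta(a_s)=-\sum_{i\ge0}\beta_ia_s^{i+2}$. The non-singlet functions are
$D^{ns}=1+\sum d_na_s^n$ and $C^{ns}_{Bjp}=1+\sum c_na_s^n$. With $\beta_f=-T_Fn_f/3$ we write
\begin{equation}
c_n=C_F\beta_f^{n-1}c_n^{(1)}+C_F^2\beta_f^{n-2}c_n^{(2)}
+C_FC_A\beta_f^{n-2}c_n^{(A)}+O(n_f^{n-3}).
\end{equation}
The numbers $c_n^{(2)}$ can be found in the abelian theory, $C_A=0$. There the expansion parameter
is $\eta=C_F/\beta_f$ at fixed $z=\beta_fa_s$.

In the abelian theory the dressed gluon propagator defines an invariant charge $a_V(k^2)$.
Consider a diagram with one-loop bubbles summed into its gluon lines, $E$ gluon vertices on the
open quark line, and $c$ other quark loops. By Furry's theorem $E$ is even and each of these loops
has at least four vertices. The diagram is therefore $O(\eta^{E/2+c})$. Through $O(\eta^2)$ only
two classes remain: the one-gluon skeletons with $a_V$ at next-to-leading order, and the two-gluon
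skeletons with $a_V$ at leading order.

The skeletons are treated by the standard renormalon technique \cite{BK,BenR}. The coefficient
function is the forward Compton amplitude on a quark of zero momentum, with scaleless integrals set
to zero \cite{GLT} and the non-singlet axial current normalized as for anticommuting $\gamma_5$
\cite{LV}. By the Ward identities, the sum of skeletons with a given number of gluons needs no
further renormalization and does not depend on the longitudinal part of the propagator. It can be
computed in four dimensions, with the propagators $\delta_{\alpha\beta}(Q^2/k^2)^u/k^2$ acting as
an analytic regularization. We denote the one- and two-gluon sums by
\begin{equation}
-\tfrac12C_Fa_s\,\cB(u),\qquad \left(\tfrac12C_Fa_s\right)^2F(u,v),\qquad F(u,v)=F(v,u).
\label{kernels}
\end{equation}
Running couplings are then inserted by $1/(t+\cL)=\int_0^\infty du\,e^{-u(t+\cL)}$, where
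$\cL=\ln(k^2/Q^2)$. All such Laplace integrals are understood as formal series in $1/t$.

Three one-chain results will be used. The first is \cite{BK}
\begin{equation}
\cB(u)=\frac{2(3+u)}{(1-u^2)(4-u^2)},\qquad
c_n^{(1)}=-\frac12\,\frac{d^{n-1}}{du^{n-1}}\Big[e^{5u/3}\cB(u)\Big]_{u=0}.
\end{equation}
Thus $c^{(1)}_{1,2,3,4}=-\frac34,-\frac32,-\frac{115}{24},-\frac{605}{36}$. The second is the
one-chain Adler function \cite{Ben,Bro}, which governs $t_V=1/(\beta_fa_V)$:
\begin{gather}
\frac{dt_V}{d\ln k^2}=1+\eta\int_0^\infty dv\,e^{-vt_V}\cD(v)+O(\eta^2),\label{tV}\\
\cD(v)=\frac{2}{(1-v)(2-v)}\Big[\frac1{(1-v)^2}-\frac1{(2-v)^2}
-4\sum_{k\ge1}k(1-4^{-k})\zeta_{2k+1}v^{2k-1}\Big].\label{D}
\end{gather}
The third is the abelian large-$n_f$ $\beta$-function in the $\MSbar$ scheme \cite{PMP,Gr}:
\begin{gather}
\frac{d(1/z)}{d\ln Q^2}=1+\frac34\eta\int_0^zf(y)\,dy+O(\eta^2),\label{MS}\\
f(y)=\sum_{k\ge0}f_ky^k=\frac{(1-y)(1+2y)^2(1+2y/3)^2}{(1+y)^2(1+y/2)}\,
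\frac{\Gamma(1+2y)}{\Gamma^3(1+y)\Gamma(1-y)}.\label{f}
\end{gather}

\section{The two-chain kernel}
Put $s=u+v$ and $w=-s$. For Euclidean four-vectors $x,y$ and a unit vector $e$ define
\[
K=(x-e)^2,\quad L=y^2,\quad \kappa=x^2,\quad \lambda=(y-e)^2,\quad M=(x-y)^2,
\]
\begin{equation}
\av{T}_{u,v}=\int\frac{d^4x\,d^4y}{\pi^4}\,\frac{T}{K^{1+u}L^{1+v}\kappa\lambda M}.\label{fam}
\end{equation}
The answer involves two transcendental functions,
\begin{equation}
\rho=\frac{\Gamma(1-u)\Gamma(1-v)\Gamma(1-w)}{\Gamma(1+u)\Gamma(1+v)\Gamma(1+w)},
\qquad J(u,v)=\av{1}_{u,v}.
\end{equation}
The two-loop integral $J$ belongs to the class expressed through ${}_3F_2$ series in \cite{BGK}.
Its expansion begins with \cite{Kaz}
\begin{equation}
J(u,v)=6\zeta_3+5\zeta_5(2u^2+uv+2v^2)+6\zeta_3^2uvw+(\text{degree}\ge4).\label{Jexp}
\end{equation}
The sign $\doteq$ will denote equality after averaging over $u\leftrightarrow v$.

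\begin{itemize}\item[]
{\bf Statement 1.} The two-chain kernel is
\begin{multline}
F(u,v)\doteq R+(\rho-1)G+\frac{w(7+w)}{6(1+w)(2+w)}\,J(u,v)\\
+\frac13\Big[\frac{4u}{1+u}-\frac{u}{2+u}-\frac{2v}{(1+u)(1+w)}\Big]J(w,v),\label{F}
\end{multline}
where $G$ and $R$ are the rational functions of Table 1.
\end{itemize}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc|cccc}
&\multicolumn{5}{c|}{G}&\multicolumn{4}{c}{R-\frac{4}{9(2-u)(2-v)}}\\
&\frac1u&\frac1{1-u}&\frac1{2-u}&\frac1{1+u}&\frac1{2+u}
&\frac1{1-u}&\frac1{2-u}&\frac1{1+u}&\frac1{2+u}\\ \hline
w^{-2}&0&2&-\frac13&-2&\frac13&0&0&0&0\\
w^{-1}&0&-1&\frac56&-\frac53&-\frac76&-1&\frac{11}6&1&-\frac{11}6\\
(1+w)^{-3}&0&0&-\frac43&\frac43&0&0&-\frac43&\frac43&0\\
(1+w)^{-2}&-2&\frac83&-2&\frac23&\frac23&\frac43&-\frac83&\frac23&\frac23\\
(1+w)^{-1}&-5&-\frac13&\frac73&-\frac23&\frac{11}9&-2&\frac53&-\frac89&\frac{11}9\\
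(2+w)^{-2}&\frac53&0&-\frac53&0&0&\frac{10}3&0&0&0\\
(2+w)^{-1}&\frac73&\frac53&-\frac{19}6&0&0&3&-\frac{25}6&0&0\\
(1-w)^{-2}&-\frac43&0&0&-\frac43&0&\frac23&0&0&-\frac23\\
(1-w)^{-1}&-3&\frac13&0&-2&0&0&0&\frac23&0\\
(2-w)^{-2}&\frac13&0&0&-\frac23&\frac13&0&0&-\frac23&0\\
(2-w)^{-1}&\frac13&0&0&-\frac13&\frac1{18}&0&\frac29&-\frac59&-\frac{11}{18}
\end{array}
\]
\caption{Each function is the sum of its entries multiplied by their row and column labels.}
\end{table}

To derive (\ref{F}), we represent the vertices on a quark line of fixed chirality by the quaternion
units $e_\alpha$, and a propagator by $p^{-1}=\bar p/p^2$. Here $p^2=|p|^2$, $p_0=\re p$ and
$A\cdot B=\re(A\bar B)$. The photon momentum is $q=e_0=1$, and a prime means $p'=p+q$. Each gluon
supplies $(C_Fa_s/4)\int d^4k\,\pi^{-2}(k^2)^{-1-u}$. Its indices are contracted by
$e_\alpha Ae_\alpha=-2\bar A$ and $\bar e_\alpha Ae_\alpha=4\re A$. For spatial photon indices
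the coefficient function is extracted by the projector
\begin{equation}
Ae_iBe_jC\;\longmapsto\;P(A,B,C)=-\tfrac16\epsilon_{ijk}\re(Ae_iBe_jCe_k)
=\tfrac13\big[2B_0\,A\cdot C+\re(AC\bar B)\big],\label{P}
\end{equation}
which equals 1 at tree level.

At one loop the self-energy, vertex and box integrands are
\begin{equation}
\frac{k_0'}{k'^2},\qquad-\frac{2k_0k_0'+k\cdot k'}{3k^2k'^2},\qquad
-\frac{k_0'k^2+2k_0\,k\cdot k'}{3k^4k'^2}.\label{one}
\end{equation}
Their integrals are
\[
\Sigma(u)=\frac1{u(1-u)(2-u)},\quad V(u)=\frac{-1}{u(1+u)(2-u)},\quad W(u)=\frac1{u(1-u)(2+u)},
\]
and $\Sigma+2V+W=\cB$, as it should be. We put $\varphi=\Sigma+V=2/[(1-u^2)(2-u)]$.

At two loops let the gluons have momenta $k,l$ and exponents $u,v$, and let $m=k+l$. Their four
vertices cut the quark line into segments $S_0,\dots,S_4$. In the normalization (\ref{kernels}),
sequential, nested and crossed gluons give respectively
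\begin{equation}
S_0\bar S_1S_2\bar S_3S_4,\qquad S_0\bar S_3S_2\bar S_1S_4,\qquad
-2S_0\bar S_2S_4\,(S_1\cdot S_3).\label{lines}
\end{equation}
Denote by $\sN_{ij}$ and $\sX_{ij}$ the nested and crossed diagrams with the photons on $S_i$ and
$S_j$, $i\le j$. Reversal of the line maps $(i,j)$ to $(4-j,4-i)$ and preserves the symmetrized
value. Corrections to the external legs are omitted. This leaves $4+13+13=30$ diagrams, which
fall into six classes, so that $F\doteq F_1+\dots+F_6$.

\medskip\noindent
1. The four sequential diagrams factorize: $F_1=\varphi(u)\varphi(v)$.

\medskip\noindent
2. In $\sN_{01},\sN_{11},\sX_{01},\sX_{11}$ and their mirror images, the second gluon corrects
the emission of the first from an external quark. It multiplies transverse polarizations by
$\varphi(v)(k^2)^{-v}$ and annihilates the longitudinal one. The remaining integral is the sum of
a one-loop vertex and box. Their longitudinal parts are proportional to $\mp k_0'/(k^2k'^2)$ and
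cancel. Hence $F_2=2\varphi(v)[V(s)+W(s)]$.

\medskip\noindent
3. The diagrams $\sN_{03},\sN_{04},\sN_{13},\sN_{14}$ multiply the integrands (\ref{one}) by
$\Sigma(v)(k'^2)^{-v}$. The one-loop formula (\ref{G}) of the Appendix gives
\[
F_3=\frac{\rho}{v(2-v)}\Big[\frac{2}{(1+u)w(2+w)}-\frac1{w(1+w)(2+w)}+\frac1{u(2+u)(1+w)}\Big].
\]

\noindent
4. In $\sX_{22}$ and $\sN_{22}$ we first integrate over $k$ at fixed $m$. At $m^2=1$ this replaces
$2k\cdot l/(k^2l^2)$ by $-2\rho/[(1+u)(1+v)]$, and $k_\alpha k_\beta/k^4$ by
$I_1\delta_{\alpha\beta}+I_2m_\alpha m_\beta$, where
\[
I_1=-\frac{\rho\,(1-v)}{2u(1+u)(2+u)(1+w)},\qquad I_2=\frac{\rho\,(1-w)}{(1+u)(2+u)(1+w)}.
\]
The remaining integrals are the box and the self-energy:
\[
F_4=\Big[\frac{2\rho}{(1+u)(1+v)}-2I_1\Big]W(s)+I_2\,\Sigma(1+s).
\]

\noindent
5. The diagrams $\sX_{03},\sX_{04},\sX_{13},\sX_{14}$ have the form (\ref{fam}) with $x=k'$ and
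$y=-l$. Thus $F_5=\av{T_5}_{u,v}$.

\medskip\noindent
6. The diagrams $\sX_{02},\sX_{12},\sN_{02},\sN_{12}$ have the quark denominators $k'^2m^2m'^2$.
The substitution $x=k'k^{-1}$, $y=-lk^{-1}$ has Jacobian $K^{-6}$ and gives
$(K,L,\kappa,\lambda,M)=(1,l^2,k'^2,m^2,m'^2)/k^2$. It leads to (\ref{fam}) with $u$ replaced by
$w$. Together with the mirror images, $F_6=2\av{T_6}_{w,v}$.

\medskip
The numerators $T_5,T_6$ are listed in the Appendix. Every monomial in them that contains $\kappa$,
$\lambda$ or $M$ reduces to one-loop integrals. The other monomials give $J$ at shifted arguments,
and these are reduced by the single recurrence relation
\begin{equation}
(1+w)\,J(u,v-1)+v\,J(u,v)=\frac1{u(1-v)}\Big(\frac1v+\frac\rho w\Big)\label{rec}
\end{equation}
and the symmetry $J(u,v)=J(v,u)$. The Appendix proves (\ref{rec}) and carries out the reduction,
which completes the derivation of (\ref{F}).

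Separate diagrams have poles at $u=0$, $v=0$ and $w=0$, but the sum (\ref{F}) is holomorphic at
the origin. Indeed, $\frac1{n+u}-\frac1{n-v}=\frac{w}{(n+u)(n-v)}$, so the first two rows of
Table 1 show that the symmetrized $R$ and $uvw\,G$ are regular. Moreover, $\rho-1$ is divisible by
$uvw$. This is a first check of the calculation.

\section{$C_F^2$-contributions to $c_5$, $c_6$ and all higher coefficients}
The C-scheme coupling has the $\beta$-function $-\beta_0(a_s^C)^2/(1-a_s^C\beta_1/\beta_0)$.
Hence $t=1/(\beta_fa_s^C)$ obeys $dt/d\ln Q^2=1+3\eta/(4t)+O(\eta^2)$. We fix its scale by
$a_V(Q^2)=a_s^C+O(a_s^3)$, which corresponds to $\mu_C^2=e^{-5/3}Q^2$. To first order in $\eta$,
\begin{gather}
t_V(k^2)=t+\cL+\eta\int_0^\infty\frac{dv}{v}\,e^{-vt}\Big[\frac34-e^{-v\cL}\cD(v)\Big],
\label{VC}\\
t=\frac1z-\frac53+\eta\sum_{k\ge1}\theta_kz^k,\qquad
\theta_k=\frac{3}{4k}\Big[\frac{f_k}{k+1}-\Big(\frac53\Big)^k\Big].\label{CM}
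\end{gather}
Both relations are verified by differentiation. Expression (\ref{VC}) satisfies (\ref{tV}) and is
independent of $Q$ at fixed $k$. Expression (\ref{CM}) converts (\ref{MS}) into the equation for
$t$, and $-5/3$ is the constant in the one-loop vacuum polarization.

Now insert $1/t_V$ into the skeletons. In the one-gluon term each factor $e^{-u\cL}$ becomes
$\cB(u)$, so that
\begin{gather}
C^{ns}_{Bjp}=1-\frac\eta2\int_0^\infty du\,e^{-ut}\cB(u)
+\eta^2\int_0^\infty\!\!\int_0^\infty du\,dv\,e^{-(u+v)t}H(u,v)+O(\eta^3),\label{C}\\
H(u,v)=\frac14F(u,v)+\frac{u}{2v}\Big[\frac34\cB(u)-\cB(u+v)\cD(v)\Big].\label{H}
\end{gather}
The coefficient of $C_F^2\beta_f^{m}(a_s^C)^{m+2}$ is therefore
\begin{equation}
h_m=\sum_{i+j=m}\partial_u^i\partial_v^jH(0,0).
\end{equation}
Substitution of (\ref{CM}) into (\ref{C}) gives the $\MSbar$ result for every $n\ge2$:
\begin{equation}
\boxed{\;c_n^{(2)}=\sum_{m=0}^{n-2}\binom{n-1}{m+1}\Big(\frac53\Big)^{n-2-m}h_m
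-\sum_{k=1}^{n-2}(n-k-1)\,\theta_k\,c^{(1)}_{n-k-1}\;}\label{main}
\end{equation}

To evaluate it, put $[H]_s=s^{-1}\int_0^sH(u,s-u)\,du$. Then
$[u^iv^j]_s=i!\,j!\,s^{i+j}/(i+j+1)!$ and $[H]_s=\sum h_ms^m/(m+1)!$. We use (\ref{Jexp}) and
$\rho=1+2uvw[\zeta_3+(s^2-uv)\zeta_5]+\dots$\,. Up to $O(s^5)$ the parts of (\ref{F}) give
\begin{align*}
[R]_s&=\tfrac{21}8+\tfrac{61}{24}s+\tfrac{3517}{576}s^2+\tfrac{2987}{576}s^3
+\tfrac{23375}{2304}s^4,\\
[(\rho-1)G]_s&=\zeta_3\left(\tfrac{95}{12}s^2+\tfrac{89}{36}s^3+\tfrac{1705}{144}s^4\right)
+\tfrac{133}{20}\zeta_5s^4,\\
[J\text{-terms}]_s&=-\zeta_3\left(2s+\tfrac{103}{12}s^2+\tfrac{245}{48}s^3+\tfrac{419}{48}s^4\right)
-\zeta_5\left(\tfrac{175}{72}s^3+\tfrac{229}{18}s^4\right)+\tfrac13\zeta_3^2s^4.
\end{align*}
Adding the second term of (\ref{H}), we find the C-scheme coefficients
\begin{gather*}
h_0=\tfrac{21}{32},\qquad h_1=-\tfrac{103}{96}+\tfrac54\zeta_3,\qquad
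h_2=-\tfrac{605}{384}+\tfrac{37}8\zeta_3,\\
h_3=-\tfrac{395}{12}+\tfrac{91}3\zeta_3-\tfrac{10}3\zeta_5,\qquad
h_4=-\tfrac{43379}{384}+\tfrac{13075}{48}\zeta_3-\tfrac{2707}{24}\zeta_5+10\zeta_3^2.
\end{gather*}
From (\ref{f}) and (\ref{CM}),
\[
\theta_1=-\tfrac9{16},\quad\theta_2=-\tfrac{377}{288},\quad
\theta_3=-\tfrac{4321}{3456}-\tfrac18\zeta_3,\quad
\theta_4=-\tfrac{47741}{34560}-\tfrac{11}{80}\zeta_3+\tfrac9{80}\zeta_4.
\]
Let $\hat c_n=(-1/3)^{n-2}c_n^{(2)}$ be the coefficient of $C_F^2(T_Fn_f)^{n-2}$ in $c_n$.
Formula (\ref{main}) gives
\begin{equation}
\hat c_2=\frac{21}{32},\qquad \hat c_3=-\frac{133}{576}-\frac5{12}\zeta_3,\qquad
\hat c_4=-\frac{265}{576}+\frac{29}{24}\zeta_3.
\end{equation}
The corresponding coefficients of $1/C^{ns}_{Bjp}$ are $-\frac3{32}$,
$-\frac{299}{576}+\frac5{12}\zeta_3$ and $\frac{869}{576}-\frac{29}{24}\zeta_3$. They coincide with
the two-, three- and four-loop results listed in \cite{BCK}, none of which entered the derivation.
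The next two coefficients are new:
\begin{align}
\hat c_5&=\frac{286157}{124416}-\frac{2621}{864}\zeta_3+\frac{10}{81}\zeta_5\approx-1.22,
\label{c5}\\
\hat c_6&=-\frac{214330049}{33592320}+\frac{6143369}{699840}\zeta_3+\frac{1}{960}\zeta_4
-\frac{10121}{5832}\zeta_5+\frac{10}{81}\zeta_3^2\approx2.55.\label{c6}
\end{align}
The absence of $\zeta_4$ from (\ref{c5}) confirms, for this colour structure, the prediction of
\cite{GK}. The results also apply to the non-singlet part of the Gross--Llewellyn Smith sum rule,
which has the same coefficient function \cite{LV}.

\section{Even $\zeta$-values and the generalized Crewther identity}
In high orders multiple zeta values can occur, and the words ``free of $\pi$'' need a definition.
We use the algebra $\mathcal Z^{\rm sv}$ of single-valued multiple zeta values \cite{Brown}. It is
the image of the motivic multiple zeta values under the single-valued homomorphism, which sends
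$\zeta_{2k}$ to $0$ and $\zeta_{2k+1}$ to $2\zeta_{2k+1}$. Through weight 10 it consists of the
rational polynomials in $\zeta_3,\zeta_5,\zeta_7,\zeta_9$.

The even $\zeta$-values enter (\ref{f}) only through the factor
$\exp\sum_{k\ge2}(4^k-4)\zeta_{2k}y^{2k}/(2k)$. Let $f^\pi=\sum f_k^\pi y^k$ be the difference
between $f$ and the same function with this factor omitted.

\begin{itemize}\item[]
{\bf Statement 2.} For every $m$ the C-scheme coefficient $h_m$ belongs to $\mathcal Z^{\rm sv}$
and has weight at most $m+2$. For every $n$ the $\MSbar$ coefficient $c_n^{(2)}$ is the sum of an
element of $\mathcal Z^{\rm sv}$ and
\begin{equation}
c_n^{(2,\pi)}=-\frac34\sum_{k=4}^{n-2}\frac{n-k-1}{k(k+1)}\,f_k^\pi\,c^{(1)}_{n-k-1}.\label{pi}
\end{equation}
\end{itemize}

The main step of the proof concerns $J$. Following the method of graphical functions \cite{Sch},
put $\xi=x_0+i|\mathbf x|$ and $\chi=y_0+i|\mathbf y|$. The average of $1/M$ over the angle between
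$\mathbf x$ and $\mathbf y$ is
$(4|\mathbf x||\mathbf y|)^{-1}\ln\big(|\xi-\bar\chi|^2/|\xi-\chi|^2\big)$. Extending both
integrations to the whole complex plane by reflection, we obtain
\begin{gather}
J(u,v)=\frac{\partial}{\partial\varepsilon}\Big|_{\varepsilon=0}
\int_{\mathbb C^2}\frac{d^2\xi\,d^2\chi}{2\pi^2}\,\omega(\xi)\,\omega(\chi)\,
|1-\xi|^{-2u}|\chi|^{-2v}|\xi-\chi|^{2\varepsilon},\label{sv}\\
\omega(\xi)=\frac{\xi-\bar\xi}{|\xi|^2|1-\xi|^2}
=\frac1{\bar\xi(1-\xi)}-\frac1{\xi(1-\bar\xi)}.\nonumber
\end{gather}
Insert powers of $|\xi|^2$ and $|1-\chi|^2$ as well. The integral is holomorphic in the five
exponents near zero. When all of them are small and negative, the four terms of
$\omega(\xi)\omega(\chi)$ converge separately. Each term is a rational multiple of
\begin{equation}
\frac1{(2\pi i)^2}\int_{\mathbb C^2}\prod_{i<j}|\xi_i-\xi_j|^{2s_{ij}}\;
\Omega_1\wedge\overline{\Omega}_2,\qquad \{\xi_i\}=\{0,1,\xi,\chi\},\label{string}
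\end{equation}
where $\Omega_1,\Omega_2$ are logarithmic two-forms on the moduli space $\mathcal M_{0,5}$, defined
over $\mathbb Q$.

These are five-point closed string integrals. By Theorems 1.2 and 1.3 of \cite{BD} (see also
\cite{SS}), their Laurent coefficients of total degree $r$ lie in $\mathcal Z^{\rm sv}$ and have
weight $r+2$. The theorems are stated for a Parke--Taylor form $\Omega_1$, and such forms span all
logarithmic two-forms. Hence the coefficients of $J$ of degree $r$ lie in $\mathcal Z^{\rm sv}$
and have weight $r+3$.

The other ingredients of (\ref{H}) are rational functions, the series (\ref{D}), and
\[
\rho=\exp\Big[2\sum_{k\ge1}\frac{\zeta_{2k+1}}{2k+1}\,(u^{2k+1}+v^{2k+1}+w^{2k+1})\Big].
\]
They contain only odd $\zeta$-values, so $h_m\in\mathcal Z^{\rm sv}$. The weight bound holds
because both prefactors of $J$ in (\ref{F}) vanish at the origin, the symmetrized $G$ starts at
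degree $-1$, and the coefficient of $v^m$ in (\ref{D}) has weight at most $m+2$. Finally, the only
remaining source of even $\zeta$-values in (\ref{main}) is $f_k^\pi$ inside $\theta_k$. This gives
(\ref{pi}) and completes the proof.

In particular, through $O(\alpha_s^{10})$ the C-scheme coefficients are polynomials in odd
$\zeta$-values. The first non-vanishing terms (\ref{pi}) are
\begin{equation}
c_6^{(2,\pi)}=\frac{27}{320}\zeta_4,\qquad c_7^{(2,\pi)}=\frac{141}{320}\zeta_4,\qquad
c_8^{(2,\pi)}=\frac{311}{160}\zeta_4+\frac{15}{112}\zeta_6.\label{first}
\end{equation}
No hatted representation was used, so Statement 2 also covers $\zeta_{12}$, $\zeta_{14}$ and all
higher weights.

It is instructive to compare this with the conditional argument for all colour structures, which
continues \cite{GK} by one order. Assume for the rest of this section that the no-$\pi$ hypothesis
of \cite{BC1,BC2} holds through the sixth order. Then $D^{ns}$ and $C^{ns}_{Bjp}$ are obtained from
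their $\pi$-free parts by one and the same substitution $a_s\to a_s+r_5a_s^5+r_6a_s^6$. The
transformation law of the $\beta$-function relates it to the $\pi$-dependent parts of $\beta_4$
and $\beta_5$:
\[
\beta_4^\pi=-3\beta_0r_5,\qquad\beta_5^\pi=-4\beta_0r_6-2\beta_1r_5.
\]
Let $\beta_i^{[k]}$ be the coefficient of $\zeta_k$ in $\beta_i$. For $i\le4$ these are known for
any simple gauge group \cite{HRUVV}. In QCD, equation (1.1) of \cite{BC1} and equations
(4.22)--(4.27) of \cite{BC2} reduce to
\[
\beta_4^\pi=-\tfrac98\beta_0\beta_3^{[3]}\zeta_4,\qquad
\beta_5^\pi=-\left(\tfrac65\beta_0\beta_4^{[3]}+\tfrac34\beta_1\beta_3^{[3]}\right)\zeta_4
-2\beta_0\beta_4^{[5]}\zeta_6.
\]
As a direct consequence of these relations,
\begin{gather}
r_5=\tfrac38\beta_3^{[3]}\zeta_4,\qquad
r_6=\tfrac3{10}\beta_4^{[3]}\zeta_4+\tfrac12\beta_4^{[5]}\zeta_6,\nonumber\\
d_6^\pi=\tfrac34C_Fr_6+2d_2r_5,\qquad c_6^\pi=-\tfrac34C_Fr_6+2c_2r_5,\label{six}
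\end{gather}
while $d_5^\pi=-c_5^\pi=\frac34C_Fr_5$ is the result of \cite{GK}.

The term $-\frac38C_F\beta_f^4$ of $\beta_4^{[3]}$ produces $\frac{27}{320}C_F^2\beta_f^4\zeta_4$
in $c_6^\pi$. The direct calculation (\ref{first}) thus confirms a non-zero prediction of the
hypothesis. By (\ref{six}), the $\pi$-dependent part of the Crewther product $D^{ns}C^{ns}_{Bjp}$
begins with
\begin{equation}
2r_5(d_2+c_2+d_1c_1)\,a_s^6
=\frac34\,\beta_0C_F\Big(\frac{21}8-3\zeta_3\Big)\beta_3^{[3]}\zeta_4\,a_s^6 .\label{crew}
\end{equation}
The cancellation found in \cite{GK} is therefore special to the fifth order. The term (\ref{crew})
is proportional to $\beta_0$, as the factorization of the $\beta$-function in the generalized
Crewther identity \cite{BK} requires.

\section{Conclusions}
The two-chain kernel of the Bjorken sum rule has been obtained in the closed form (\ref{F}).
It gives the $C_F^2(T_Fn_f)^{n-2}$ part of every coefficient $c_n$ through (\ref{main}). The formula
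reproduces the known results up to four loops and yields the complete fifth- and sixth-order terms
(\ref{c5}) and (\ref{c6}).

For this colour structure the restoration of even $\zeta$-values from the C-scheme has been proved
in all orders, with the explicit result (\ref{pi}). For the remaining subleading colour structures
it has not been proved here, and the sixth-order expressions (\ref{six}) and (\ref{crew}) depend on
the no-$\pi$ hypothesis.

\section*{Appendix}
Here the integrals $F_5$ and $F_6$ are evaluated. We put $\sigma=K+L$ and $\tau=\kappa+\lambda$,
and $\av{\cdot}$ stands for $\av{\cdot}_{u,v}$. Each of $\kappa,\lambda,M$ occurs in a denominator
at most to the first power, so all divergences are regulated by $u$, $v$ or $w$. Monomials
divisible by $M\kappa$ or $M\lambda$ give scaleless integrals and are dropped. Every integral
formula has a mirror image under $K\leftrightarrow L$, $\kappa\leftrightarrow\lambda$,
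$u\leftrightarrow v$.

\paragraph{Numerators.}
Apply (\ref{P}) to (\ref{lines}), and remove the gluon propagators and the common quark
denominators. With $\mathbf m=\im m$, the result is
\begin{gather*}
\sX_{04}=-2m_0'\,k'\cdot l',\qquad
\sX_{03}=\frac{2}{3l^2}\,\mathbf m\cdot\im(\bar lk'\bar l'),\\
\sX_{13}=\frac{2}{3k^2l^2}\,\mathbf m\cdot
\big[(l\cdot k')\im(k\bar l')-(k\cdot l')\im(\bar lk')\big],\\
\sX_{02}=\frac{2}{3l^2}(k'\cdot l)(m\cdot m'+2m_0m_0'),\qquad
\sX_{12}=\frac{2}{3k^2l^2}\,\mathbf m\cdot\im(k\bar lk'),\\
\sN_{02}=P(1,k\bar m',\bar mk')/k^2,\qquad \sN_{12}=P(k\bar m',\bar mk',k)/k^4.
\end{gather*}
In the variables of classes 5 and 6, respectively, these become
\begin{align*}
6\sX_{04}&=3(\sigma-\tau)(1-\sigma)+3\sigma M,\\
6L\,\sX_{03}&=(\sigma-\tau)[\kappa\lambda+L(1-\sigma+\lambda)]+2\kappa(\lambda-K)
+M(\sigma L+2\sigma-2-2M),\\
6KL\,\sX_{13}&=(\sigma-\tau)(KL-\kappa\lambda)+M(2M-\sigma-2KL),\\
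6K^2L\,\sX_{02}&=-(\kappa+L)(\lambda^2+K\lambda-2K^2)+M[M^2+KM-2K^2-L(M+K)],\\
6\sX_{12}&=2\Big(\sigma-1-\lambda-\frac{\kappa\lambda}L\Big)
+\Big(1+\frac\lambda K\Big)\Big(1-\kappa+\frac{\kappa\lambda}L\Big)
+M\Big(\frac{M-\sigma}{KL}-2\Big),\\
6K^2\sN_{02}&=2K(\sigma-\tau)(\sigma-1)+\lambda L-\kappa\lambda(\sigma+1-\tau)
-M(2K\sigma+\sigma-1-M),\\
6\sN_{12}&=1-\sigma+\frac{\lambda(2\kappa-1)}K
+\Big(\sigma-\kappa-\frac{\kappa\lambda}K\Big)(1-\sigma+\tau)+M(1+\sigma).
\end{align*}
The numerator $\sX_{14}$ is the mirror image of $\sX_{03}$. The sums are
$T_5=\sX_{03}+\sX_{04}+\sX_{13}+\sX_{14}$ and $T_6=\sX_{02}+\sX_{12}+\sN_{02}+\sN_{12}$.

\paragraph{Integrals with a cancelled denominator.}
For a homogeneous harmonic polynomial $Y_n$ of degree $n$ one has \cite{CKT}
\begin{equation}
\int\frac{d^4k}{\pi^2}\frac{Y_n(k)}{(k^2)^a((k-e)^2)^b}=Y_n(e)A_n(a)A_0(b)A_n(4+n-a-b),\quad
A_n(a)=\frac{\Gamma(2+n-a)}{\Gamma(a)}.\label{G}
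\end{equation}
Define the rational functions $\nu_n(u)=A_0(1+u+n)/A_0(1+u)$ and $g_i(u)=1/[(u-i)(1+i-u)]$.
Integration over $y$ and then over $x$ gives
\begin{align}
\av{K^iL^j\kappa^n\lambda}&=\rho\,g_j(v)\,\nu_{-i}(u)\,\nu_{-j-n}(v)\,\nu_{1+i+j+n}(w),
\label{A1}\\
(2-v)\av{K^i\lambda^2}&=\av{K^i\lambda\,[1-\kappa+(1-v)K]},\label{A2}\\
\av{K^iL^jM}&=g_i(u)\,g_j(v).\label{A3}
\end{align}
Further factors of $M$ in (\ref{A3}) are averaged over the angle between $\mathbf x$ and
$\mathbf y$, after which $\kappa$ and $\lambda$ may be set to zero. One further factor becomes
$M_1=(KL+\sigma-1)/2$, and two become $M_1^2+(1-K)^2(1-L)^2/12$. The $M$-dependent parts of $6T_5$
and $6T_6$ are then, respectively,
\begin{equation}
\begin{gathered}
M\Big[4\sigma+1+\frac{K^2+L^2-\sigma-1}{KL}\Big],\\
M\Big[K+\frac{4L^2-5L-5}{3L}-\frac{5(L^2+L+1)}{3KL}+\frac{1+L-2L^2}{3K^2L}\Big].
\end{gathered}\label{Mp}
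\end{equation}

\paragraph{The recurrence relation.}
Two integration-by-parts identities are needed. The conformal vector field
$\Xi(x)=x+x^2e-2x_0x$ has divergence $4-8x_0$. Acting on $x$ and $y$ together, it multiplies
$K,L,\kappa,\lambda,M$ by $-2x_0$, $2(1-y_0)$, $2(1-x_0)$, $-2y_0$ and $2(1-x_0-y_0)$.
Since $2x_0=1+\kappa-K$ and $2y_0=1+L-\lambda$, it gives
\begin{equation}
(1-u)\av{1-K+\kappa}=(1-v)\av{1-L+\lambda}.\label{I1}
\end{equation}
Next take the five invariants as integration variables, as in \cite{Bai}. In four dimensions the
measure is constant, and the domain is bounded by the zeros of the Gram determinant $\Delta$ of
$e,x,y$:
\begin{multline*}
4\Delta=M(\sigma+\tau-1-M)+\kappa\lambda(1+M+\sigma-\tau)+KL(1+M+\tau-\sigma)\\
-\kappa K-\lambda L-\kappa LM-\lambda KM.
\end{multline*}
The integral of $\partial_K(\Delta K^{-1-u})/(L^{2+v}\kappa\lambda M)$ therefore vanishes, that is,
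\begin{multline}
\av{(1-u)K+u(1-L)}=-u\av{\tau+M+\frac{M+\kappa\lambda-\kappa}{L}}\\
-(1+u)\av{\frac{M(L-1-M)+\kappa\lambda(1+L-\tau)-\lambda L}{KL}}.\label{I2}
\end{multline}
By (\ref{I1}) the left side equals $(1+w)\av L+vJ+\av{(1-u)\kappa-(1-v)\lambda}$. Move the last
term to the right side. There the terms with $M$ give
\[
\frac{2}{1-v^2}\Big[-\frac1{1-u}+\frac{1+u}{2u(1-u)}+\frac1{2uv}\Big]=\frac1{uv(1-v)}.
\]
By (\ref{A1}), the other terms give $\rho$ times
\begin{multline*}
-\frac1{w(1+w)}\Big[\frac1v-\frac1{1-u}-\frac u{v(1-v)}+\frac{u+2v}{v(1+v)}\Big]\\
-\frac1{(1-u)v(1+v)}-\frac1{uv(1-v)}=\frac1{uw(1-v)}.
\end{multline*}
Since $\av L=J(u,v-1)$, this proves (\ref{rec}).

\paragraph{Reduction.}
At $\kappa=\lambda=M=0$ the numerators are
\begin{equation}
6T_5=6\sigma-5\sigma^2,\qquad 6T_6=4K+6L-\sigma^2+2L(L-1)/K.\label{cut}
\end{equation}
Relation (\ref{rec}) gives $\av L$ and $\av K$. At shifted arguments it gives the other integrals:
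\begin{equation}
\begin{aligned}
(2+w)\av{L^2}&=(1-v)\av L-\frac1{u(2-v)}\Big[\frac1{1-v}+\frac{\rho\,v(1-v)}{w(1+w)^2}\Big],\\
(2+w)\av{KL}&=-v\av K-\frac1{1-v}\Big[\frac1{v(1-u)}-\frac{\rho\,u}{w(1+w)^2}\Big],\\
(1+u)(1+w)\av{\frac{L(L-1)}K}&=uvJ+\frac1{1-v}\Big[\frac1{1+u}-\frac1v-\frac1{2-v}\Big]\\
&\quad-\frac\rho w\Big[\frac1{1-v}+\frac{v(3-2v)}{u(1+u)(2-v)}\Big].
\end{aligned}\label{shift}
\end{equation}
In particular, the coefficient of $J$ in $\av{\sigma^n}$ is $w/(n+w)$ for $n=1,2$. The terms
proportional to $J$ in (\ref{cut}) are thus the last two terms of (\ref{F}).

Put $p=1+w$, $r=2+w$, $\tilde p=1-w$ and $\tilde r=2-w$. We decompose the remaining terms into
partial fractions at fixed $w$ and rename $v$ as $u$ in each fraction, which the sign $\doteq$
permits. From (\ref{A1}), (\ref{A2}) and (\ref{shift}), the coefficients of $\rho$ are
\begin{align*}
3wp^2r\,F_5\big|_\rho\doteq{}&
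\frac1u\Big[6r+14p+p^2-\frac{10p^2}r-\frac{2pr}{\tilde p}\Big]+\frac{10p-6r+pr}{1-u}\\
&+\frac{w(w-3)}{r(2-u)}+\frac2{1+u}\Big[p-2r-\frac{wpr}{\tilde p\tilde r}\Big],\\
3F_6\big|_\rho\doteq{}&
\frac1u\Big[-\frac{15}{2w}-\frac4{\tilde p^2}-\frac9{\tilde p}+\frac1{\tilde r^2}
+\frac3{2\tilde r}\Big]
+\frac1{1-u}\Big[\frac6{w^2}-\frac3w+\frac2{p^2}+\frac4p+\frac1{\tilde p}\Big]\\
&+\frac1{2-u}\Big[-\frac1{w^2}+\frac4w-\frac4{p^3}-\frac2{p^2}-\frac5p+\frac1r\Big]\\
&+\frac1{1+u}\Big[-\frac6{w^2}-\frac5w+\frac4{p^3}+\frac2{3p}-\frac2r-\frac4{\tilde p^2}
-\frac6{\tilde p}-\frac1{3\tilde r}\Big]\\
&+\frac1{2+u}\Big[\frac1{w^2}-\frac1{2w}+\frac1p+\frac1{\tilde r^2}+\frac1{2\tilde r}\Big].
\end{align*}
Adding $(F_3+F_4)/\rho$ to $F_5|_\rho+F_6|_\rho$ gives the function $G$ of Table 1. The terms free
of both $\rho$ and $J$ come from $F_1+F_2$, from (\ref{Mp}) evaluated by (\ref{A3}), and from
(\ref{cut}) evaluated by (\ref{rec}) and (\ref{shift}). Their sum, decomposed in the same way, is
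$R-G$. This establishes (\ref{F}).

\begin{thebibliography}{99}
\bibitem{GKL} S.G.~Gorishny, A.L.~Kataev and S.A.~Larin, Phys. Lett. B 259 (1991) 144.
\bibitem{LV} S.A.~Larin and J.A.M.~Vermaseren, Phys. Lett. B 259 (1991) 345.
\bibitem{BCK} P.A.~Baikov, K.G.~Chetyrkin and J.H.~K\"uhn, Phys. Rev. Lett. 104 (2010) 132004.
\bibitem{JM} M.~Jamin and R.~Miravitllas, Phys. Lett. B 779 (2018) 452, arXiv:1711.00787.
\bibitem{BJM} D.~Boito, M.~Jamin and R.~Miravitllas, Phys. Rev. Lett. 117 (2016) 152001.
\bibitem{DV} J.~Davies and A.~Vogt, Phys. Lett. B 776 (2018) 189, arXiv:1711.05267.
\bibitem{GK} I.O.~Goriachuk and A.L.~Kataev, arXiv:2011.14746.
\bibitem{BK} D.J.~Broadhurst and A.L.~Kataev, Phys. Lett. B 315 (1993) 179.
\bibitem{GKM} I.O.~Goriachuk, A.L.~Kataev and V.S.~Molokoedov, arXiv:2111.12060.
\bibitem{BC1} P.A.~Baikov and K.G.~Chetyrkin, JHEP 06 (2018) 141, arXiv:1804.10088.
\bibitem{BC2} P.A.~Baikov and K.G.~Chetyrkin, JHEP 10 (2019) 190, arXiv:1908.03012.
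\bibitem{VKKL} N.~Volchanskiy, A.V.~Kotikov, I.A.~Kotikov and R.N.~Lee, arXiv:2611.37308.
\bibitem{Ben} M.~Beneke, Nucl. Phys. B 405 (1993) 424.
\bibitem{Bro} D.J.~Broadhurst, Z. Phys. C 58 (1993) 339.
\bibitem{VZ} A.I.~Vainshtein and V.I.~Zakharov, Phys. Rev. Lett. 73 (1994) 1207.
\bibitem{DDRS} N.A.~Dondi, G.V.~Dunne, M.~Reichert and F.~Sannino, Phys. Rev. D 102 (2020) 035005.
\bibitem{LMV} E.~Laenen, C.~Marinissen and M.~Vonk, arXiv:2302.13715.
\bibitem{BenR} M.~Beneke, Phys. Rept. 317 (1999) 1.
\bibitem{GLT} S.G.~Gorishny, S.A.~Larin and F.V.~Tkachov, Phys. Lett. B 124 (1983) 217.
\bibitem{PMP} A.~Palanques-Mestre and P.~Pascual, Commun. Math. Phys. 95 (1984) 277.
\bibitem{Gr} J.A.~Gracey, Phys. Lett. B 373 (1996) 178.
\bibitem{BGK} D.J.~Broadhurst, J.A.~Gracey and D.~Kreimer, Z. Phys. C 75 (1997) 559.
\bibitem{Kaz} D.I.~Kazakov, Theor. Math. Phys. 62 (1985) 84;
D.J.~Broadhurst, Z. Phys. C 32 (1986) 249.
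\bibitem{Brown} F.~Brown, Forum Math. Sigma 2 (2014) e25.
\bibitem{Sch} O.~Schnetz, Commun. Num. Theor. Phys. 8 (2014) 589.
\bibitem{BD} F.~Brown and C.~Dupont, Commun. Math. Phys. 382 (2021) 815, arXiv:1910.01107.
\bibitem{SS} O.~Schlotterer and O.~Schnetz, J. Phys. A 52 (2019) 045401.
\bibitem{HRUVV} F.~Herzog, B.~Ruijl, T.~Ueda, J.A.M.~Vermaseren and A.~Vogt,
JHEP 02 (2017) 090, arXiv:1701.01404.
\bibitem{CKT} K.G.~Chetyrkin, A.L.~Kataev and F.V.~Tkachov, Nucl. Phys. B 174 (1980) 345.
\bibitem{Bai} P.A.~Baikov, Nucl. Instrum. Meth. A 389 (1997) 347.
\end{thebibliography}
\end{document}
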